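# Inflating with Abelian Baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well gauge symmetry can protect the inflaton of hybrid inflation without preventing inflation from ending. If the shift symmetry is first broken at dimension $D$, a renormalizable waterfall sector needs at least $D/2$ fields, and we find sharp bounds on the variation of its lightest mass. We construct supergravity models that attain the optimum for arbitrarily large $D$. Their inflaton is the phase of a baryon of $U(1)^N$. Tree-level corrections to $\eta$ fall exponentially with $N$, while the waterfall coupling stays marginal. In $SU(N_c)$ a marginal coupling requires exponentially many fields.

---

**Introduction.** Slow-roll inflation requires

$$\eta=M_{\rm pl}^2\frac{V''}{V}\ll1 . \tag{1}$$

Generic Planck-suppressed operators violate this condition, which is the *eta problem*. A Goldstone boson escapes it if its shift symmetry is an accident of gauge invariance. With a sub-Planckian field range, inflation is then ended by a waterfall field whose mass depends on the inflaton. The symmetry must therefore be excellent in the potential and badly broken in the spectrum.

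Baumann and Green [1] took the inflaton to be the phase of a baryon $\mathcal B$ of supersymmetric $SU(N_c)$. Let $v$ be the quark vev, $\Lambda\le M_{\rm pl}$ the cutoff, $\varepsilon\equiv v/\Lambda$, and $|F_X|^2=\mu^4$ the vacuum energy. Their leading correction comes from the superpotential term $X\mathcal B/\Lambda^{N_c-2}$:

$$\Delta\eta\sim\frac{M_{\rm pl}^2}{\mu^2}\,\varepsilon^{N_c-2}. \tag{2}$$

They found a marginal waterfall coupling for $N_c=5$. They left open whether another waterfall sector could make the suppression arbitrarily strong.

Several ingredients of our answer are known. Stewart and Cohn [2] and Ross and Germán [3] obtained hybrid inflation from non-abelian discrete symmetries, with the shift symmetry broken by quartic invariants. Brümmer, Ferrante and Frigerio [4] used a direction that is accidentally flat at the renormalizable level. Arkani-Hamed et al. [5] and Kaplan and Weiner [6] built hybrid models from collective symmetry breaking and Wilson lines. Ref. [5] remarks that a moose with many sites would suppress gravitational corrections, an idea also used for axions [7, 8]. Hook [9] showed that $N$ cyclically permuted fields cancel the low-order terms of a Goldstone potential, and Lee and Menkara [10] applied a $\mathbb Z_N$ symmetry to waterfall fields. To our knowledge, it has not been established how the exit limits the protection. Nor has a hybrid model with arbitrarily high protection been followed through the most general superpotential and Kähler potential.

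In this letter we do both. We first show that the answer to the question of Ref. [1] is negative for $SU(N_c)$ with matter of fixed rank. We then derive the optimal trade-off in a general gauge theory, and attain it with an abelian version of the baryon.

**Large $N_c$ in $SU(N_c)$.** As in Ref. [1], suppose that only quarks, anti-quarks and singlets have vevs during inflation, and that the inflaton moves along the orbit of $U(1)_B$. We allow any additional matter. Label each representation by its $N_c$-ality $\beta\in(-N_c/2,N_c/2]$, and let $r$ be the largest $|\beta|$. Then *the perturbative spectrum depends on the inflaton only at order $\varepsilon^{N_c-2r}$.*

To see this, give each field $U(1)_B$ charge $\beta$. Invariance under the center of $SU(N_c)$ makes the charge of every operator a multiple of $N_c$. Neutral operators give mass matrices whose dependence on the inflaton is removed by rephasing the fluctuations. A charged operator contributes to a mass matrix only if all but two of its fields have vevs. Those two carry at most $2r$ units of charge, so at least $N_c-2r$ quark vevs are needed. Inflaton-dependent shifts of singlet vevs need at least $N_c$.

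The same power of $\varepsilon$ thus controls the exit and the correction (2). Direct couplings change a squared waterfall mass by $\delta m^2\lesssim\Lambda^2\varepsilon^{N_c-2r}$, and the exit needs $\delta m^2\gtrsim H^2=\mu^4/3M_{\rm pl}^2$. For order-one coefficients this implies

$$\Delta\eta\gtrsim\frac{\mu^2}{\Lambda^2}\,\varepsilon^{2r-2}, \tag{3}$$

whatever the value of $N_c$.

Raising $r$ is costly. Write a weight as an integer $N_c$-tuple. If two entries differ by two or more, moving one unit from the larger to the smaller gives another weight of the same representation. Repeating this, we reach a tuple whose entries differ by at most one. It has $\binom{N_c}{|\beta|}$ distinct permutations, all of them weights. A marginal superpotential coupling needs $N_c-2r\le1$, and hence a representation of dimension at least

$$\binom{N_c}{\lfloor N_c/2\rfloor}\ge\frac{2^{N_c}}{N_c+1}.$$

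The $\mathbf{10}$ of $SU(5)$ used in Ref. [1] is an early member of this exponentially growing sequence.

**Protection and the exit.** Now consider any weakly coupled gauge theory, supersymmetric or not. Suppose that every gauge-invariant polynomial of degree less than $D$ in the scalars and their conjugates is constant along the inflationary trajectory, with $D\ge3$.

Let $A$ be the $n\times n$ mass-squared matrix of the waterfall fields and of any mediators that mix with them. Identical copies are counted once. Gauge transformations act on $A$ by unitary conjugation, and for renormalizable couplings its entries have degree at most two in the vevs. In a supersymmetric theory we may take $A=\mathcal M^\dagger\mathcal M$, with $\mathcal M$ the fermion mass matrix.

Compare two points on the trajectory. Let $\delta$ be the difference between their lowest eigenvalues, $L$ the length of the smallest interval containing both spectra, and $d=\lceil D/2\rceil$. Then

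$$\delta=0\qquad\text{for } n<d, \tag{4}$$

$$\delta\le L\sin^2\frac{\pi}{2d}\qquad\text{for } n=d, \tag{5}$$

$$\delta\le L\Big(\frac{\ln4n}{D-2}\Big)^2\qquad\text{for all } n. \tag{6}$$

All three follow from one observation: $\mathrm{Tr}\,A^k$ is an invariant of degree at most $2k$, so it is constant for $k\le d-1$. Shift the two matrices $A_0,A_1$ by a common constant, so that their spectra lie in $[0,L]$ and their lowest eigenvalues are $0$ and $\delta$. If $\delta>0$, equality of the traces gives $\delta<L$. Below, $T_k$ is the Chebyshev polynomial of degree $k$.

– For $n<d$, Newton's identities fix the characteristic polynomial. This gives (4).

– For $n=d$, they fix everything but its constant term. Assume $\delta>0$ and write $P(x)=\det(A_0-x)$. Then $\det(A_1-x)=P(x)+c$ with $c>0$. The polynomial $\Delta=1+2P/c$ satisfies

$$\Delta(0)=1,\qquad\Delta(\delta)=-1,\qquad\Delta'(\delta)\le0 .$$

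Let $z_1\le\dots\le z_{n-1}$ be the zeros of $P'$, and set $z_n=L$. The zeros of $P'$ interlace both spectra, so $(-1)^kP(z_k)\ge0$ and $(-1)^k(P(z_k)+c)\ge0$. Hence $(-1)^k\Delta(z_k)\ge1$, and $\delta\le z_1<z_2<\dots<z_n$.

Suppose that (5) fails. Then there is an $x_0>0$ such that

$$T(x)=T_n\Big(1-2\,\frac{x-x_0}{L-x_0}\Big)$$

has its first minimum at $x=\delta$. It obeys $T(0)>1$, $T(\delta)=-1$, $T'(\delta)=0$, and $|T|\le1$ on $[\delta,L]$. The polynomial $(\Delta-T)/(x-\delta)$ has degree at most $n-1$. At the $n+1$ points $0,\delta,z_2,\dots,z_n$ its values are $>0,\ \le0,\ \ge0,\dots$, with alternating signs. Its $n$-th divided difference on these points is therefore nonzero, which is impossible for that degree. This proves (5).

– For general $n$ we use a device familiar from spectral graph theory [11]. Take

$$g(x)=T_{d-1}\Big(\frac{L+\delta-2x}{L-\delta}\Big).$$

We have $|g|\le1$ on $[\delta,L]$ and $g\ge1$ on $[0,\delta]$. Therefore

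$$g(0)-(n-1)\le\mathrm{Tr}\,g(A_0)=\mathrm{Tr}\,g(A_1)\le n .$$

Since $g(0)=\cosh\big[(2d-2)\,\mathrm{artanh}\sqrt{\delta/L}\big]$, we obtain $(2d-2)\sqrt{\delta/L}\le\ln4n$. This gives (6).

An exit with $\delta\gtrsim H^2$ thus requires $D\lesssim(\sqrt L/H)\ln4n$. The minimal price of protection is only a power of $D$, whereas $SU(N_c)$ pays an exponential.

**Sharpness of the logarithm.** The form of (6) cannot be improved. We use two published results. For every $\gamma\ge3$ there is a cubic graph with girth at least $\gamma$ and fewer than $2^{\gamma+1}$ vertices [12]. The edges of any cubic graph can be given signs such that all eigenvalues of the signed adjacency matrix are at most $2\sqrt2$ [13].

Replace each edge of such a graph by a path of $\ell$ edges, giving $n<3\ell\,2^\gamma$ vertices. Put a $U(1)$ and a waterfall scalar on each vertex, and a link field $q_{ij}$ with vev $v$ on each edge. An invariant that depends on the link phases must contain a cycle, so we can take $D=\gamma\ell$. Choose

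$$A_{ij}=m^2\Big(\delta_{ij}-\frac{q_{ij}}{v\sqrt{n_in_j}}\Big),$$

where $n_i$ are the valences. The spectrum lies in $[0,2m^2]$, and the lowest eigenvalue is zero when all phases vanish.

Now rotate one link on each negative edge by $\pi$. Write the new lowest eigenvalue as $m^2(1-\cos\alpha)$, and suppose that $\ell\alpha<\pi$. Let $u$ be the eigenvector divided by $\sqrt{n_i}$. Along the path between original vertices $i$ and $j$, up to a gauge sign,

$$u(t)=\frac{u_i\sin(\ell-t)\alpha\pm u_j\sin t\alpha}{\sin\ell\alpha},$$

with the case $\alpha=0$ understood as a limit. The eigenvalue equation at $i$ becomes $3\cos(\ell\alpha)\,u_i=\sum_j\pm u_j$, as in Ref. [14]. Hence $\cos\ell\alpha\le2\sqrt2/3$, and in all cases $\alpha>1/(3\ell)$. We find

$$\delta\ge L\sin^2\frac{\gamma}{6D}\qquad\text{with}\qquad n<2^\gamma D . \tag{7}$$

For $\gamma\ge\log_2D$ this matches (6) up to a constant factor.

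**An abelian baryon.** We now build an inflationary model that attains (5). The idea is to keep only the diagonal quarks and an abelian gauge group. Each exponentially large mediator can then be replaced by a single charge.

Take $N\ge3$ odd and gauge $U(1)^N\times SU(2)$, with weak couplings and the matter in Table I. The $SU(2)$ serves only to remove cosmic strings.

| | | $U(1)^N$ | $SU(2)$ | $\mathbb Z_2$ | $\mathbb Z_8^R$ |
|---|---|---|---|---|---|
| quarks | $q_j,\ \tilde q_j$ | $\pm(e_j-e_{j+1})$ | $\mathbf 1$ | $-$ | 0 |
| waterfall | $\psi_j,\ \tilde\psi_j$ | $\pm e_j$ | $\mathbf 2$ | $+$ | 0 |
| partners | $\chi_j,\ \tilde\chi_j$ | $\pm e_j$ | $\mathbf 2$ | $-$ | 2 |
| singlets | $S_j,\ X$ | 0 | $\mathbf 1$ | $+$ | 2 |

*Table I: Fields and charges. Here $j\in\mathbb Z_N$, $e_j$ is unit charge under the $j$-th $U(1)$, and the superpotential has R-charge 2.*

We also impose the dihedral group generated by $j\to j+1$ and the reflection

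$$q_j\leftrightarrow\tilde q_{-j-1},\qquad S_j\to S_{-j-1},\qquad\psi_j\to\psi_{-j},\qquad\chi_j\to-\chi_{-j},$$

with $\tilde\psi,\tilde\chi$ transforming like $\psi,\chi$. The finite symmetries are treated as exact, that is, as discrete gauge symmetries. No continuous global symmetry is assumed.

The most general renormalizable superpotential is

$$\begin{aligned}W={}&\sum_{i,j}S_i\big[\lambda_{ij}(q_j\tilde q_j-v^2)+\lambda'_{ij}\tilde\psi_j\psi_j\big]+X\Big(y\sum_j\tilde\psi_j\psi_j-\mu^2\Big)\\&+h\sum_j(\tilde\chi_jq_j\psi_{j+1}-\tilde\chi_{j+1}\tilde q_j\psi_j)+\tilde h\sum_j(\tilde\psi_jq_j\chi_{j+1}-\tilde\psi_{j+1}\tilde q_j\chi_j).\end{aligned} \tag{8}$$

A term $X\sum_jq_j\tilde q_j$ has been removed by rotating $X$ and $\sum_jS_j$. The matrices $\lambda,\lambda'$ are dihedrally symmetric. We take $\lambda$ invertible, $\lambda'\lesssim\lambda$, and $y,h,\tilde h>0$ with $h\sim\tilde h$.

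We add *all* invariant higher-dimension operators to $W$ and to the Kähler potential $K$, with coefficients at most one in units of $\Lambda$. Inflaton-independent shifts are absorbed into $v,\mu,y,h,\tilde h$. Defining $w^2\equiv\mu^2/y$, we work in the regime

$$N\varepsilon^2\ll1,\qquad\varepsilon^2\ll h,\,y,\qquad w^2\ll y\Lambda^2 . \tag{9}$$

During inflation only the quarks have vevs:

$$q_j=v\,e^{\sigma+i\theta/N},\qquad\tilde q_j=v\,e^{-\sigma-i\theta/N}.$$

The inflaton is the phase $\theta$ of the baryon $\mathcal B=q_1\cdots q_N$. Its kinetic term is $\frac12f^2(\partial\theta)^2$, with $f=2v/\sqrt N$.

This background is stable. The $N$ mesons $q_j\tilde q_j$ pair with the $S_j$, and $N-1$ further multiplets are eaten. We choose the couplings so that these masses, of order $\lambda v$ and at least $gv/N$ for gauge coupling $g$, exceed $H$. Apart from the waterfall sector, only $X$ and $\sigma$ remain. In the absence of $\theta$-dependent terms, $X=\sigma=0$ is an extremum by the R-symmetry and the reflection. The terms

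$$K\supset-c_X\frac{|X|^4}{4\Lambda^2}+c_q\frac{|X|^2}{\Lambda^2}\sum_j\big(|q_j|^2+|\tilde q_j|^2\big),$$

inserted in $V=e^{K/M_{\rm pl}^2}\mu^4/K_{X\bar X}$, give

$$m_X^2=3c_X\frac{M_{\rm pl}^2}{\Lambda^2}H^2,\qquad m_\sigma^2=6\Big(1-c_q\frac{M_{\rm pl}^2}{\Lambda^2}\Big)H^2 .$$

Both exceed $H^2$ for an open set of order-one coefficients, which we assume.

**The eta problem at tree level.** Corrections to $\eta$ from all operators together obey

$$|\Delta\eta_{\rm tree}|\lesssim4N\frac{M_{\rm pl}^2}{\mu^2}\,\varepsilon^{2N-2}+18N\frac{M_{\rm pl}^2}{\Lambda^2}\,(2\varepsilon)^{2N-2}. \tag{10}$$

To derive this, let $Z^A$ denote the fields of R-charge 2. The R-symmetry gives $W=Z^AF_A+O(Z^5)$ and forbids terms in $K$ that are linear in $Z$. The D-terms of the $N$ sites are equal and sum to zero, so they vanish. The full supergravity potential on the background is therefore

$$V=e^{K/M_{\rm pl}^2}K^{A\bar B}F_A\bar F_B ,$$

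built from series in the quarks that are invariant under $U(1)^N\times\mathbb Z_2$.

In any monomial, let $\nu_j$ count the factors $q_j,\tilde q_j^\dagger$ minus the factors $q_j^\dagger,\tilde q_j$. Neutrality at each site forces all $\nu_j$ to equal one winding number $\nu$. The monomial is then proportional to $e^{i\nu\theta}$ and has degree at least $N|\nu|$. The $\mathbb Z_2$ makes $\nu$ even, so $D=2N$. Even without the finite symmetries we would have $D=N$.

For $\nu\ge2$, the magnitudes of the monomials on one link sum to

$$\sum_{k\ge0}(\nu+k+1)(k+1)\,\varepsilon^{\nu+2k}\le(\sqrt3\,\varepsilon)^\nu\frac{1+\varepsilon^2}{(1-\varepsilon^2)^3}.$$

Raise this to the $N$-th power, multiply by $\nu^2$, and sum over even $\nu$ of both signs. For $\varepsilon\le0.1$, the second $\theta$-derivative of any such series is below $9(2\varepsilon)^{2N}$ in units of $\Lambda$. For a holomorphic series the bound is $8\varepsilon^{2N}[1+O(N\varepsilon^2)]$.

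Terms with $\nu=0$ leave the trajectory exactly flat. To first order, the remaining terms are evaluated on the unperturbed trajectory. The F-terms of the heavy $S_j$ are negligible, so

$$\Delta V=-2\mu^2\,\mathrm{Re}\,\Delta F_X+\mu^4\big(\Delta K/M_{\rm pl}^2-\Delta K_{X\bar X}\big).$$

Using $f^2=4v^2/N$ gives (10). The slope of the potential is bounded in the same way.

**Ending inflation.** The waterfall mass passes through zero at $\theta=0$, to all orders in $1/\Lambda$ and without any relation among the couplings.

Consider an operator bilinear in the doublets, with net displacement $\ell$ around the ring, windings included. In the $k$-th Fourier mode it is proportional to $e^{i\ell p}$, where

$$p=\frac{\theta+2\pi k}{N}.$$

The quadratic action therefore depends on $\theta$ and $k$ only through $p$. For the Dirac masses, the $\mathbb Z_2$ allows only odd $\ell$, and the reflection makes them odd in $p$. They are thus $\sin p$ times an analytic function. Their squares are

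$$a=4h^2v^2\sin^2p\,[1+O(\varepsilon^2/h)],\qquad\tilde a=4\tilde h^2v^2\sin^2p\,[1+O(\varepsilon^2/\tilde h)] . \tag{11}$$

The R-symmetry allows only $\psi$ and $\tilde\psi^\dagger$ to mix among the scalars. The squared masses of $\tilde\chi$ and $\chi$ are $a+m_1^2$ and $\tilde a+m_2^2$. The mixed pair has the mass matrix

$$\begin{pmatrix}a+m_3^2&b\\b^*&\tilde a+m_4^2\end{pmatrix},\qquad|b|=y\mu^2\big[1+O(\varepsilon^2/y)\sin^2p\big]. \tag{12}$$

The soft masses $m_i^2=O(\mu^4/\Lambda^2)$ are much smaller than $|b|$, by (9). They and $b$ are even, $\pi$-periodic, analytic functions of $p$.

The mode $k=0$ becomes tachyonic when $a\tilde a<|b|^2$, which happens for $|\theta|<\theta_c$, with

$$\theta_c\simeq\frac{N\,y\,w}{2v\sqrt{h\tilde h}} . \tag{13}$$

We require $\theta_c\ll1$. Like (9), this is only a power-law condition on $N$. For any $N$, all of these conditions and (1) are met by taking $v$, $y$ and $w$ suitably small.

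At the renormalizable level, each block of (11) is an $N\times N$ matrix with eigenvalues proportional to $\sin^2[(\theta+\pi k)/N]$. Comparing $\theta=0$ with $\theta=\pi/2$ gives $\delta=L\sin^2(\pi/2N)$. Since $D=2N$, each block has the smallest size allowed by (4) and attains equality in (5).

The waterfall ends in a supersymmetric Minkowski vacuum. Take $Z^A=0$, $\theta=\sigma=0$, and uniform $\psi_j,\tilde\psi_j$ with $\sum_j\tilde\psi_j\psi_j\simeq w^2$. Then:

– $W$ and the F-terms of the fields of R-charge 0 vanish by the R-symmetry.

– The F-terms of $\chi_j$ are all equal and are odd under the reflection, so they vanish. The same holds for $\tilde\chi_j$.

– The conditions $F_X=F_S=0$ are two equations for $q\tilde q$ and $\tilde\psi\psi$. Their Jacobian is proportional to $\lambda y\ne0$, so the solution survives the small corrections.

– The D-terms are solved by a complexified gauge transformation.

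This vacuum preserves the dihedral group and the R-symmetry. The waterfall breaks $SU(2)\times U(1)\to U(1)$, with vacuum manifold $S^3$, and produces no topologically stable walls, strings or monopoles.

**The eta problem at one loop.** Operators containing doublets do not affect the tree-level potential, but they do run in loops. We now show that their effect on $\eta$ is finite and falls as $1/N$.

Only the doublets have a $\theta$-dependent spectrum, up to terms of order $(2\varepsilon)^{2N}$. With Euclidean momentum $Q$, their contribution is

$$V_1=2\sum_k\int\!\frac{d^4Q}{(2\pi)^4}\ln\frac{(Q^2+a+m_1^2)(Q^2+\tilde a+m_2^2)\big[(Q^2+a+m_3^2)(Q^2+\tilde a+m_4^2)-|b|^2\big]}{(Q^2+a)^2(Q^2+\tilde a)^2}.$$

The curvature of de Sitter space changes the $m_i^2$ by $O(H^2)$. For $\theta\gg\theta_c$ we expand to first order in $|b|^2$ and $m_i^2$. The next term has relative size $(\theta_c/\theta)^4$. Using

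$$\int\!\frac{d^4Q}{(2\pi)^4}\frac1{Q^2+a}=\frac{\Lambda^2+a\ln(a/\Lambda^2)}{16\pi^2},$$

we obtain

$$V_1=\frac1{8\pi^2}\sum_k\big[G(p)\ln\sin^2p+R(p)\big],$$

$$G=|b|^2+(m_1^2+m_3^2)\,a+(m_2^2+m_4^2)\,\tilde a .$$

The function $R$ is analytic and $\pi$-periodic, and contains all the cutoff dependence. The sum over $k$ keeps only Fourier harmonics that are multiples of $2N$. The divergent terms are therefore local operators of the kind already bounded in (10). The finite part of $R$ contributes at relative order $[O(\varepsilon^2/h)]^N$.

Next expand $G=y^2\mu^4+G_2\sin^2p+\dots$. From (11) and (12), $|G_2|\lesssim8(h^2+\tilde h^2+y)\,\mu^4\varepsilon^2$. The series $\ln\sin^2p=-\ln4-2\sum_{m\ge1}\cos(2mp)/m$ gives, up to constants,

$$\sum_k\ln\sin^2p=\ln\sin^2\theta,\qquad\sum_k\sin^2p\,\ln\sin^2p=\sum_{m\ge1}\frac{\cos2m\theta}{m(m^2N^2-1)} .$$

The first sum yields the inflaton potential,

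$$V=\mu^4\Big[1+\frac{y^2}{4\pi^2}\ln|\sin\theta|\Big]. \tag{14}$$

This is the logarithm of supersymmetric hybrid inflation [15], in the periodic form that appears in Refs. [1, 5, 6].

The second sum has second derivative $(2/N^2)\ln(4\sin^2\theta)+O(N^{-4})$. Higher terms in $G$ carry further powers of $1/N^2$. The Planck-suppressed operators thus contribute

$$|\Delta\eta_{\rm loop}|\lesssim\frac{h^2+\tilde h^2+y}{2\pi^2N}\,\frac{M_{\rm pl}^2}{\Lambda^2}\,\big|\ln(4\sin^2\theta)\big| , \tag{15}$$

to leading order in $1/N$. The analogous term in Refs. [5, 6] is logarithmically divergent. Here it is finite and decreases with $N$.

**A numerical example.** Let $\kappa=y^2M_{\rm pl}^2/4\pi^2f^2$, and let $N_e$ count e-folds before the end of inflation. Slow roll on (14) gives $d\theta/dN_e=\kappa\cot\theta$, so that $\cos\theta\simeq e^{-\kappa N_e}$ and $\eta=-\kappa/\sin^2\theta$. The tilt and amplitude are

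$$n_s=1-\frac{2\kappa}{1-e^{-2\kappa N_e}},\qquad A_s=\frac{e^{2\kappa N_e}-1}{3\kappa}\,\frac{w^4}{M_{\rm pl}^4}.$$

For $N_e=50$ and $\kappa=0.008$ we find $n_s=0.971$. Current data give $0.9682\pm0.0032$ from the CMB, and $0.9728\pm0.0029$ when DESI is included [16]. The value $A_s=2.1\times10^{-9}$ fixes $w=2.5\times10^{-3}M_{\rm pl}$. The tachyonic mass reaches $yw\approx700H$, so the waterfall is prompt.

Table II evaluates our formulas for $v=w$. At the same scales as its first row, the $SU(5)$ estimate (2) is $\Delta\eta\approx2$, so that model needs a much smaller $v$.

| $N$ | $D$ | $y$ | $\theta_c$ | $\Delta\eta_{\rm tree}$ | $\Delta\eta_{\rm loop}$ |
|---|---|---|---|---|---|
| 5 | 10 | $1.3\times10^{-3}$ | 0.06 | $4\times10^{-12}$ | $5\times10^{-5}$ |
| 7 | 14 | $1.1\times10^{-3}$ | 0.08 | $2\times10^{-22}$ | $3\times10^{-5}$ |
| 9 | 18 | $9.4\times10^{-4}$ | 0.09 | $1\times10^{-32}$ | $3\times10^{-5}$ |

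*Table II: Eqs. (10), (13) and (15) for $\Lambda=M_{\rm pl}$, $v=2.5\times10^{-3}M_{\rm pl}$ and $h=\tilde h=0.05$. The loop correction is evaluated at $N_e=50$, where $\eta=-0.015$.*

**Discussion and Outlook.** An accidental shift symmetry can hold to arbitrarily high dimension in hybrid inflation. The minimal cost is a number of fields linear in $D$ and a squared waterfall mass that varies by a fraction $1/D^2$ of the spectral width. The baryon of $SU(N_c)$ is exponentially far from this optimum, and the abelian baryon attains it.

The bounds (4)–(7) are exact statements about tree-level mass matrices. They do not cover exits driven by strong dynamics, which would be the natural place to look for exceptions.

The model has been analyzed through one loop, with $\Lambda$ held independent of $N$. Its exponential suppression applies to operators that break the shift symmetry on their own. Operators that break it collectively leave the power-law term (15), which dominates in Table II. As in Ref. [1], the small values of $y$, $v$ and $\mu$ are technically natural but not explained. The tilt is therefore fitted, subject to $n_s<1-1/N_e$. We have not constructed the spectator fields that would cancel the anomalies of the finite symmetries. Reheating and low-energy supersymmetry breaking also remain to be added.
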